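# Power-law ground states beyond the simplex: the exact threshold in high dimensions, cross-polytopes, and tight designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study global minimizers, among all probability measures on $\mathbb R^d$, of the interaction energy with potential $|x|^\alpha/\alpha-|x|^\beta/\beta$, $\alpha>\beta>2$. The regular simplex is known to be the minimizer above a threshold curve. We determine this curve exactly in all sufficiently high dimensions, and show that the minimizer jumps across it from the simplex to the cross-polytope. We also prove, in every dimension $d\ge2$, that each tight spherical design of strength at least three is a minimizer on an open set of exponents. In particular every regular polygon, the icosahedron, the $E_8$ roots and the minimal vectors of the Leech lattice occur as unique ground states. Finally, we show that the small-diffusion uniqueness theorem of Lim and Seo does not extend to all diffusion strengths.

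## 1. Introduction

Let $d\ge2$ and $\alpha>\beta\ge2$. A *ground state* is a minimizer of
$$\mathcal W(\mu)=\frac12\iint W(x-y)\,d\mu(x)\,d\mu(y),\qquad W(x)=\frac{|x|^\alpha}{\alpha}-\frac{|x|^\beta}{\beta},$$
among Borel probability measures on $\mathbb R^d$. We identify a finite set, or a polytope, with the uniform measure on its points or vertices. Uniqueness is always meant up to rigid motions.

Let $X,Y$ be independent with law $\mu$. Minimizing over the dilations of $\mu$ gives the energy
$$-\frac12\Big(\frac1\beta-\frac1\alpha\Big)\left(\frac{\|X-Y\|_{L^\beta}}{\|X-Y\|_{L^\alpha}}\right)^{\alpha\beta/(\alpha-\beta)}.\tag{1.1}$$
So ground states are also the extremizers of the sharp moment comparison for $|X-Y|$.

### Known results

For $\beta=2<\alpha<4$ the ground state is a spherical shell [DLM1]; see [FM] for $\beta<2$. At $(\alpha,\beta)=(4,2)$ the ground states are the centered isotropic measures on a certain sphere, and their translates [DLM2]. For $\beta>2$ ground states have finite support [CFP].

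Lim and McCann [LM] and Davies, Lim and McCann [DLM2] established a threshold $\alpha_\Delta(\beta)\in[\beta,\max(4,\beta)]$. The regular unit simplex is the unique ground state for $\alpha>\alpha_\Delta(\beta)$, and is not a ground state for $\alpha<\alpha_\Delta(\beta)$. The paper [DLM2] bounds $\alpha_\Delta$ and finds its limit as $d\to\infty$. It poses two problems.

* Find $\alpha_\Delta$. In particular, does it equal the threshold $\underline\alpha^+_\Delta$ below which the simplex violates the Euler–Lagrange condition? [DLM2, Remark 1.6]
* Determine the ground states for $2<\beta<\alpha<\alpha_\Delta(\beta)$. [DLM2, Remark 1.7]

Davies [D] obtained a further lower bound for $\alpha_\Delta$ by using the cross-polytope as a competitor. To my knowledge, the threshold was not known exactly in any dimension $d\ge 2$, and no ground state had been identified anywhere in the region of the second problem.

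Lim and Seo [LS] add porous-medium diffusion:
$$\mathcal E_\kappa=\mathcal W+\kappa\,\mathcal U,\qquad \mathcal U(\rho)=\frac1{m-1}\int\rho^m,\qquad m>1.$$
They prove that $\mathcal E_\kappa$ has a unique minimizer when $\alpha>\alpha_\Delta(\beta)$ and $\kappa$ is small. They ask whether uniqueness persists for all $\kappa>0$.

### New results

Put
$$\phi_d(p)=\frac1p\log\frac{(d+1)(2d-2+2^{p/2})}{2d^2}.$$
The function $p\phi_d(p)$ is strictly convex, so $p^2\phi_d'(p)$ is strictly increasing. Also $\phi_d(2)=\phi_d(4)$. Hence there is $\beta_d\in(2,4)$ such that $\phi_d$ strictly decreases on $[2,\beta_d]$ and strictly increases afterwards.

The *optimal cross-polytope* is the regular cross-polytope with edge length
$$\left(\frac{2d-2+2^{\beta/2}}{2d-2+2^{\alpha/2}}\right)^{1/(\alpha-\beta)}.$$
By (1.1), its energy minus that of the unit simplex has the sign of $\phi_d(\alpha)-\phi_d(\beta)$. The first theorem says that Davies's lower bound is the exact threshold in high dimensions.

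**Theorem 1.** There is an absolute constant $d_0$ such that the following holds for all $d\ge d_0$.

1. For $2<\beta<\beta_d$, the threshold $\alpha_\Delta(\beta)$ is the unique $\alpha>\beta$ with $\phi_d(\alpha)=\phi_d(\beta)$. For $\beta\ge\beta_d$ it equals $\beta$.
2. On the curve $\{\alpha=\alpha_\Delta(\beta),\ 2<\beta<\beta_d\}$ there are exactly two ground states: the unit simplex and the optimal cross-polytope.
3. This curve lies in an open set $\mathcal G$ independent of $d$, such that the optimal cross-polytope is the unique ground state at every point of $\mathcal G$ with $\alpha<\alpha_\Delta(\beta)$.
4. $\underline\alpha^+_\Delta(\beta)<\alpha_\Delta(\beta)$ for all $2<\beta<\beta_d$.

The cross-polytope phase also contains an explicit region. Let $\chi(p)=\big((10-p)2^{p/2}-8\big)/p$.

**Theorem 2.** Let $2<\beta<\alpha<4$ satisfy $2^{\alpha/2}/\alpha<2^{\beta/2}/\beta$ and $\chi(\alpha)>\chi(\beta)$. Then the optimal cross-polytope is the unique ground state for all sufficiently large $d$.

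An example is $(\alpha,\beta)=(3,\,2.7)$.

A *spherical $\tau$-design* is a finite subset of $S^{d-1}$ on which every polynomial of degree at most $\tau$ has the same average as on the sphere. It is *tight* if its cardinality attains the lower bound of Delsarte, Goethals and Seidel [DGS]. List the inner products of a tight design, writing those in $(-1,1)$ twice and those in $\{\pm1\}$ once. By [DGS] this gives $\tau+1$ numbers
$$t_0\le\dots\le t_{\tau-1}<t_\tau=1,\tag{1.2}$$
and $-1$ occurs exactly when $\tau$ is odd. For $\tau\ge3$ put $\Pi(u)=\prod_{i=0}^\tau(u+1-t_i)$ and
$$\Lambda_-=\frac{\int_0^\infty \frac{u^2\,du}{(u+2)\Pi(u)}}{\int_0^\infty \frac{u\,du}{(u+2)\Pi(u)}},\qquad \Lambda_+=\frac{\int_0^\infty \frac{u^2\,du}{\Pi(u)}}{\int_0^\infty \frac{u\,du}{\Pi(u)}}.$$
Since $1/(u+2)$ is strictly decreasing, $0<\Lambda_-<\Lambda_+$.

**Theorem 3.** Let $d\ge2$ and $\tau\ge3$, and suppose that $S^{d-1}$ carries a tight $\tau$-design. For every compact $K\subset(\Lambda_-,\Lambda_+)$ there is $\varepsilon_0>0$ with the following property. If
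$$4-\varepsilon_0<\alpha<4,\qquad \frac{2(d+1)}{d}\cdot\frac{\beta-2}{4-\alpha}\in K,$$
then the ground states are exactly the translates of the optimally dilated tight $\tau$-designs.

The following tight designs are unique up to isometry [CK, Table 1 and Appendix A]. Each is therefore the unique ground state on a nonempty open set of exponents.

| dimension | configuration | $\tau$ |
|---|---|---|
| $2$ | regular $N$-gon, any $N\ge4$ | $N-1$ |
| any $d\ge2$ | cross-polytope | 3 |
| $3$ | icosahedron | 5 |
| $6$ and $22$ | 27 and 275 points | 4 |
| $7$ and $23$ | 56 and 552 points | 5 |
| $8$ | the 240 roots of $E_8$ | 7 |
| $23$ | 4600 points | 7 |
| $24$ | the 196560 minimal vectors of the Leech lattice | 11 |

In particular, the planar problem has infinitely many phases. Neither the number of points, nor their masses, nor confinement to a sphere is imposed.

The last theorem answers the question of Lim and Seo in the negative.

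**Theorem 4.** Let $d\ge d_0$, $2<\beta<\beta_d$ and $m>1$. For every $\alpha>\alpha_\Delta(\beta)$ sufficiently close to $\alpha_\Delta(\beta)$, there is $\kappa>0$ such that $\mathcal E_\kappa$ has two global minimizers that are not related by a rigid motion.

I have not computed $d_0$. Whether Theorem 1 holds for all $d\ge2$ remains open.

### Methods

Theorem 1 needs a lower bound that is sharp for two different configurations at once. It comes from a counting inequality for triples of points (Section 3). Theorems 2 and 3 use the interpolation method of Yudin [Y] and Cohn–Kumar [CK], which was applied to measures on spheres in [BGMPV]. The new points there are the treatment of kernels whose higher derivatives change sign, and the removal of the spherical constraint.

## 2. Preliminaries

Put $a=\alpha/2$ and $b=\beta/2$, and assume $1<b<a<2$ unless stated otherwise. We write $s=|x-y|^2$. Double integrals are taken against $\mu\otimes\mu$, a bar denotes the $\mu$-mean, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mu)$. Set
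$$g(s)=1+\frac{bs^a-as^b}{a-b},\qquad I(\mu)=\iint g(s).$$
Then $\mathcal W=\frac{a-b}{4ab}(I-1)$. The function $g$ decreases from $g(0)=1$ to $g(1)=0$ and then increases. Moreover $g'(0)=0$ and $g''(1)=ab$. The unit simplex has $I=1/(d+1)$.

Ground states exist and have compact support [CCP]. They satisfy the Euler–Lagrange condition [BCLR]: the potential $\int g(s)\,d\mu(y)$ is minimal on $\operatorname{supp}\mu$. Thus
$$\int g(s)\,d\mu(y)=I(\mu)\le\frac1{d+1}\qquad(x\in\operatorname{supp}\mu).\tag{2.1}$$
Move mass between small neighborhoods of two support points. The first variation vanishes by (2.1), and the second variation gives $g(s)\le g(0)$. So for all pairs in the support,
$$g(s)\le1,\qquad s\le (a/b)^{1/(a-b)}<3.\tag{2.2}$$

### Moments

We always center $\mu$. Define
$$r=2\int|x|^2d\mu,\qquad \xi(x)=|x|^2-\frac r2,\qquad \Xi=\xi(x)+\xi(y),$$
$$Q=2\|\xi\|^2+4\Big|\int x\otimes x\,d\mu-\frac r{2d}\mathrm{Id}\Big|^2,$$
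with the Frobenius norm. We write $\|\xi\|_\infty$ for the maximum of $|\xi|$ on the support. Put $z=r-s=2x\cdot y-\Xi$. Then
$$\int z\,d\mu(y)=-\xi(x),\qquad \iint z^2=\frac{r^2}d+Q,\qquad 2r-s=|x+y|^2-2\Xi.\tag{2.3}$$
With $r_0=d/(d+1)$, this gives the identity underlying the case $(4,2)$ in [DLM2]:
$$\iint(s-1)^2=\frac1{d+1}+\frac{(r-r_0)^2}{r_0}+Q.\tag{2.4}$$

Let $\mathsf S_r$ and $\mathsf C_r$ denote a centered regular simplex and cross-polytope with parameter $r$. Both have $Q=0$. For $\mathsf S_r$, $s$ takes the values $0$ and $r'=r(1+1/d)$. For $\mathsf C_r$, it takes the values $0,r,2r$ with probabilities $\frac1{2d},1-\frac1d,\frac1{2d}$. The unit simplex is $\mathsf S_{r_0}$.

### Divided differences

With $c_a=\pi^{-1}\sin\pi(a-1)$ we have $s^a=c_a\int_0^\infty \frac{s^2}{u+s}u^{a-2}du$. Since $\frac{s^2}{u+s}=s-u+\frac{u^2}{u+s}$, the divided differences of $g$ of order $j\ge2$ are given by
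$$(-1)^jg[s_0,\dots,s_j]=\int_0^\infty\frac{k(u)\,du}{\prod_{i=0}^j(u+s_i)},\qquad k(u)=\frac{bc_au^a-ac_bu^b}{a-b}.\tag{2.5}$$
Here the nodes are nonnegative, and at most one of them is zero.

The function $k$ is negative on an interval $(0,u_0)$ and positive on $(u_0,\infty)$. Hence, whenever the integrals converge,
$$\int kf\psi\,du\ge\psi(u_0)\int kf\,du\qquad\text{for } f\ge0\text{ and }\psi\text{ nondecreasing}.\tag{2.6}$$

**Lemma 5.** There is $\sigma=\sigma(a,b)>0$ such that
$$e(s):=g(s)-(s-1)^2=s(s-1)^2(\sigma-s)F(s)\qquad(s>0),$$
where $F$ is positive and decreasing, $s^2F$ is increasing, and $|F^{(j)}|\le (j+1)!\,F/s^j$. If $1.9\le\sigma\le2$, then $\eta:=F(1)\le1/20$.

*Proof.* The polynomial $(s-1)^2$ interpolates $g$ at $0,1,1$. So $e(s)=s(s-1)^2J(s)$ with $J(s)=g[0,1,1,s]$. We have $J(0+)=2$, and $J<0$ for large $s$. Let $\sigma$ be a zero of $J$.

By (2.5), the function $k_\sigma(u)=k(u)/\big(u(u+1)^2(u+\sigma)\big)$ has integral zero. It changes sign once, so $\Omega(u)=\int_u^\infty k_\sigma>0$ for $u>0$. Integration by parts gives
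$$J(s)=-(\sigma-s)\int_0^\infty\frac{k_\sigma(u)}{u+s}\,du=(\sigma-s)\int_0^\infty\frac{\Omega(u)}{(u+s)^2}\,du .$$
The last integral is $F(s)$, and its stated properties follow.

If $\sigma\le2$, then $g(2)\le1$, that is, $(a-b)/\log(a/b)\le1/\log2$. The geometric mean is at most the logarithmic mean, so $ab\le(\log2)^{-2}<2.09$. Finally $2(\sigma-1)\eta=e''(1)=ab-2$. ∎

## 3. The exact threshold

**Proposition 6.** There are absolute constants $d_1$ and $\varepsilon_1\in(0,1/10)$ such that, if $d\ge d_1$ and $\sigma>2-\varepsilon_1$, every centered ground state is of the form $\mathsf S_r$ or $\mathsf C_r$.

The idea is to study the mass $n(x)$ near the antipode of $x$. It equals $0$ for the simplex and $1/(2d)$ for the cross-polytope. An intermediate mean value lowers one term of the energy. However, it forces $n$ to fluctuate, and the fluctuation costs about twice the gain.

*Proof.* Let $\mu$ be a centered ground state.

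Suppose first that $\sigma>2$; this case is already in [DLM2]. Then $g(2)>1$, so $s<2$ and $e(s)\ge0$ on the support by (2.2). By (2.1) and (2.4), $s\in\{0,1\}$ there. So the support has at most $d+1$ points and $\sum_x\mu(\{x\})^2=1/(d+1)$. Hence $\mu$ is the unit simplex.

Now let $\sigma\le2$, and put
$$\delta=(2-\sigma+d^{-1/2})^{1/4}.$$
We may take $\delta$ as small as we wish, and $1/d\le\delta^8$. All constants in this proof are absolute.

Lemma 5 gives $g(s)\ge\frac12(s-1)^2$ on $[0,3]$. So $\int(s-1)^2d\mu(y)\le2/d$ on the support, and therefore $|r+\xi(x)-1|\le\sqrt{2/d}$. It follows that
$$|r-1|+\|\xi\|_\infty=O(d^{-1/2}),\qquad \int z^2\,d\mu(y)=O(1/d)\quad(x\in\operatorname{supp}\mu).\tag{3.1}$$

**Step 1: a measure of the defect.** Split the pairs of support points into
$$\mathcal P=\{|x-y|^2\le\delta\},\qquad\mathcal A=\{|x+y|^2\le\delta\},\qquad\mathcal O=\{|z|\le\delta\},$$
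and the remaining set $\mathcal B$. These sets are symmetric, and they are disjoint by (2.3) and (3.1).

Let $p(x),n(x),q(x)$ be the $\mu$-masses of the sections of $\mathcal P,\mathcal A,\mathcal B$ at $x$, and let $w=p+n$. By (3.1), $w=O(1/d)$ and $q=O(\delta^{-2}/d)$. So $\omega:=(\mu\otimes\mu)(\mathcal O)=1+O(\delta)$.

Define
$$\Delta=|x-y|^2\ \text{ on }\mathcal P,\qquad \Delta=|x+y|^2\ \text{ on }\mathcal A,\qquad \Delta=\delta^2\ \text{ on }\mathcal B,\qquad \Delta=0\ \text{ on }\mathcal O,$$
and $D(x)=\int\Delta\,d\mu(y)$. Then $D=O(1/d)$ and $q\le\delta^{-2}D$. Also
$$z=r-\Delta\ \text{ on }\mathcal P,\qquad z=-r+\Delta-2\Xi\ \text{ on }\mathcal A.\tag{3.2}$$

Let $z_0$ be the mean of $z$ on $\mathcal O$. We have $\iint z=0$, and $|z|\le z^2/\delta$ off $\mathcal O$. Hence $z_0=O(\delta^7)$. Put
$$\theta=(z-z_0)\mathbf 1_{\mathcal O},\qquad \Theta(x)=\int\theta\,d\mu(y),\qquad v=n-\bar n,$$
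$$\Sigma=Q+\bar D+\iint\theta^2+\|v\|^2 .$$
We shall prove that $\Sigma=0$.

Call a function of $x$ *negligible* if its $L^2(\mu)$ norm is $O(\delta\sqrt\Sigma)$. The following functions are negligible:
$$\delta^{-2}D,\qquad q,\qquad\int\theta^2d\mu(y),\qquad\int\mathbf 1_{\mathcal A}|\Xi|\,d\mu(y),\qquad\delta v,\qquad\delta\Theta.$$
For the first three, use $\|f\|^2\le\bar f\sup f$ for $f\ge0$. The fourth has norm $O(\|\xi\|/d)$ by the Schur test. The last two are immediate.

**Step 2: fluctuations of $n$ force fluctuations of $z$.** On $\mathcal P$ we have $(1-s)^2\le g\le1$, so $g=1+O(\Delta)$. On $\mathcal A$ we have $g=g(2r)+O(\Delta+|\Xi|)$. On $\mathcal O$,
$$g=g(r-z_0)-g'(r-z_0)\theta+O(\theta^2).$$
The constants $g(2r)-1$, $g(r-z_0)$ and $g'(r-z_0)$ are $O(\delta)$. So (2.1) reads
$$I(\mu)=g(r-z_0)+\big(1-g(r-z_0)\big)w+\big(g(2r)-1\big)n+\text{negligible}.$$
Subtracting the mean shows that $w-\bar w$ is negligible.

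By (2.3) and (3.2),
$$-\xi=r(w-2n)+z_0(1-w)+\Theta+\text{negligible}.$$
Subtracting the mean gives $\Theta=2v-\xi+\text{negligible}$.

The kernel $\theta$ is symmetric with mean zero, so $\theta-\Theta(x)-\Theta(y)$ is orthogonal to $\Theta(x)+\Theta(y)$. Therefore
$$\iint\theta^2\ge2\|\Theta\|^2\ge2\|2v-\xi\|^2-O(\delta\Sigma).\tag{3.3}$$

**Step 3: counting triples.** Let $(x,y)\in\mathcal A$. If $(x,y')\in\mathcal P$, then $|y+y'|^2\le4\delta$, so $(y,y')\in\mathcal A\cup\mathcal B$. If $(x,y')\in\mathcal A$, then $|y-y'|^2\le4\delta$, so $(y,y')\in\mathcal P\cup\mathcal B$. Thus
$$p(x)\le n(y)+q(y),\qquad n(x)\le p(y)+q(y)\qquad\text{on }\mathcal A.$$

Integrating the first inequality over $\mathcal A$ gives $\langle n,w\rangle\le2\|n\|^2+\langle n,q\rangle$. Both $\langle n,q\rangle$ and $\langle v,w-\bar w\rangle$ are $O(\delta\Sigma)$. Hence
$$\bar n(\bar p-\bar n)\le2\|v\|^2+O(\delta\Sigma).\tag{3.4}$$

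Almost everywhere on $\mathcal A$, both $n(x)$ and $n(y)$ are positive. Symmetry and the second inequality give
$$\bar n\le\frac12\iint_{\mathcal A}\Big(\frac{n(x)}{n(y)}+\frac{n(y)}{n(x)}\Big)=\iint_{\mathcal A}\frac{n(x)}{n(y)}\le\bar p+\bar q\le\bar p+\delta^{-2}\Sigma.\tag{3.5}$$

**Step 4: moment identities.** Let $E$ denote any quantity that is $O(\delta^{-2}\Sigma)$. Note that $\iint_{\mathcal A}\Xi=2\langle v,\xi\rangle=O(\Sigma)$. By (3.2), every quadratic polynomial $f$ with bounded coefficients satisfies
$$\iint f(z)=\bar pf(r)+\bar nf(-r)+\omega f(z_0)+E.$$
Apply this to $z$, $z^2$ and $(r-z)(z+r/d)$. Their integrals are $0$, $r^2/d+Q$ and $-Q$. We obtain, in turn,
$$\begin{aligned}z_0&=-(1+O(\delta))(\bar p-\bar n)+E,\\ 1/d&=2\bar n+(1+O(\delta))(\bar p-\bar n)+E,\\ z_0+r/d&=(2+O(\delta))\bar n+E.\end{aligned}\tag{3.6}$$
In the second line we used the first to rewrite $\omega z_0^2$.

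Combine (3.6) with (3.4), (3.5) and $|z_0|+\bar n=O(\delta^7)$. This gives
$$z_0(z_0+r/d)\ge-4\|v\|^2-O(\delta\Sigma),\qquad \bar n\le\frac1{2d}+O(\delta^{-2}\Sigma).\tag{3.7}$$

**Step 5: the energy.** Let $\ell$ be the affine function that agrees with $e(s)/s$ at $r$ and $r'$. The function $e(s)/s$ has a double zero at $1$, and its second derivative near $1$ is $O(\eta)$. So the coefficients of $\ell$ are $O(\eta\delta^4)$.

Put $G(s)=e(s)-s\ell(s)$. Then $G$ vanishes at $0,r,r'$, and $g-G$ is a quadratic polynomial with leading coefficient $1+O(\eta\delta)$. By (2.3),
$$I(\mu)=I(\mathsf S_r)+(1+O(\eta\delta))Q+\iint G,\qquad I(\mathsf C_r)=I(\mathsf S_r)+\frac{G(2r)}{2d}.\tag{3.8}$$
We estimate $G$ on each class, using Lemma 5. That lemma gives $F\ge\eta/9$ on $(0,3]$.

*On $\mathcal P\cup\mathcal B$.* On $\mathcal P$ we have $e\ge c\eta s$. On $\mathcal B$ we have $s>\delta$ and $|s-1|\ge\delta/2$, and also $\sigma-s\ge\delta/2$ by (2.3) and (3.1). Hence $e\ge c\eta\delta^2$ on $\mathcal B$. Since $G-e=O(\eta\delta^4s)$, we get $G\ge c\eta\Delta$ on both sets.

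*On $\mathcal A$.* We have $G(2r)=O(\eta\delta^4)$ and $-G'(2r)=2F(2)+O(\eta\delta)$, where $\eta/2\le2F(2)\le2\eta$. Taylor's formula gives
$$G=G(2r)-G'(2r)(\Delta-2\Xi)+O\big(\eta(\Delta^2+\Xi^2)\big).$$
Since $\Delta\le\delta$ and $\iint_{\mathcal A}\Xi^2=O(\Sigma/d)$,
$$\iint_{\mathcal A}G\ge G(2r)\bar n+c\eta\iint_{\mathcal A}\Delta-8\eta\|v\|\|\xi\|-O(\eta\delta\Sigma).$$

*On $\mathcal O$.* For $|s-r|\le\delta$ we have $G''=(2+O(\delta))\eta$. As $G(r)=G(r')=0$, this gives $G(r-z_0)=(1+O(\delta))\eta\,z_0(z_0+r/d)$. Expand $G$ about $r-z_0$. The linear term integrates to zero, so by (3.7),
$$\iint_{\mathcal O}G\ge\eta\iint\theta^2-4\eta\|v\|^2-O(\eta\delta\Sigma).$$

Add the three estimates and use $1/\eta\ge20$:
$$\frac{I(\mu)-I(\mathsf S_r)-G(2r)\bar n}{\eta}\ge20Q+c\bar D+\iint\theta^2-4\|v\|^2-8\|v\|\|\xi\|-O(\delta\Sigma).$$
By (3.3), $\frac34\iint\theta^2\ge6\|v\|^2-6\|v\|\|\xi\|-O(\delta\Sigma)$. Moreover
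$$14\|v\|\|\xi\|\le\tfrac74\|v\|^2+28\|\xi\|^2\le\tfrac74\|v\|^2+14Q.$$
So the right-hand side is at least
$$6Q+c\bar D+\tfrac14\iint\theta^2+\tfrac14\|v\|^2-O(\delta\Sigma).$$
Finally, $\bar n\ge0$ and (3.7) give $G(2r)\bar n\ge\min\{0,G(2r)/(2d)\}-O(\eta\delta^2\Sigma)$. For small $\delta$, (3.8) now yields
$$I(\mu)\ge\min\{I(\mathsf S_r),I(\mathsf C_r)\}+c\eta\Sigma .$$
Since $\mu$ is a ground state, $\Sigma=0$.

**Step 6: identification.** The measure $\mu$ is now isotropic and lies on a sphere. Almost every pair satisfies $y=\pm x$ or $s=r-z_0$. This condition is closed, so it holds for all pairs in the support. Hence the support is finite, and $\mu(\{-x\})=n(x)=\bar n$ for each of its points.

If $\bar n=0$, the support is equidistant. By (3.6), its common squared distance is $r'$. Then $r=\iint s$ gives $\sum_x\mu(\{x\})^2=1/(d+1)$. There are at most $d+1$ points, so $\mu=\mathsf S_r$.

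If $\bar n>0$, then $\mu$ is uniform on a centrally symmetric set. For support points $y\ne\pm x$ we have $|x-y|=|x+y|$, so $x\perp y$. By isotropy, $\mu=\mathsf C_r$. ∎

### Proof of Theorem 1, parts 1–3

If $\alpha\ge4$ and $\alpha>\beta>2$, then $\phi_d(\alpha)>\phi_d(\beta)$, and the simplex is the unique ground state by [DLM2]. So let $2<\beta<\alpha<4$.

If $\phi_d(\alpha)<\phi_d(\beta)$, the optimal cross-polytope has lower energy than the simplex. Otherwise $I(\mathsf C_{r_0})\ge I(\mathsf S_{r_0})$. By (2.4) this says
$$(2d-2)e(r_0)+e(2r_0)\ge0,\tag{3.9}$$
or equivalently
$$(\sigma-r_0)F(r_0)\ge(d-1)(2r_0-\sigma)F(2r_0).$$
Since $F(2r_0)\ge F(r_0)/4$, it follows that
$$\sigma\ge2r_0-\frac4{d-1}=2-O(1/d).\tag{3.10}$$

Let $\mathcal G$ be the set of exponents $2<\beta<\alpha<4$ with $\sigma>2-\varepsilon_1$. This condition is equivalent to $e(2-\varepsilon_1)>0$, so $\mathcal G$ is open and independent of $d$. For large $d$, (3.10) shows that $\mathcal G$ contains every point of this triangle with $\phi_d(\alpha)\ge\phi_d(\beta)$.

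On $\mathcal G$, Proposition 6 leaves only the unit simplex and the optimal cross-polytope. The sign of $\phi_d(\alpha)-\phi_d(\beta)$ decides between them. ∎

### Proof of Theorem 1, part 4

Let $x_0,\dots,x_d$ be the vertices of the centered unit simplex, and let $V(x)=\frac1{d+1}\sum_jg(|x-x_j|^2)$ be its potential.

**Lemma 7.** If $d$ is large and $(\alpha,\beta)$ lies on the curve of part 2, then $V(x)>1/(d+1)$ unless $x$ is a vertex.

*Proof.* On this curve $\sigma\le2$, since otherwise the simplex would be the only ground state. So $\sigma=2-O(1/d)$ and $\eta\le1/20$. Below, $o(1)$ refers to $d\to\infty$ and is uniform along the curve.

Suppose $V(x)\le1/(d+1)$. Put $s_j=|x-x_j|^2$ and $\zeta=(d+1)(|x|^2-r_0/2)$. From $\sum x_j=0$ and $\sum x_j\otimes x_j=\frac12\mathrm{Id}$ we get
$$\sum_j(1-s_j)=1-\zeta,\qquad\sum_j(1-s_j)^2=1+\frac{\zeta^2}{d+1}.$$
Therefore
$$\frac{\zeta^2}{d+1}+\sum_je(s_j)\le0.\tag{3.11}$$
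If all $s_j<\sigma$, then $\zeta=0$, all $s_j\in\{0,1\}$, and $\sum(1-s_j)=1$. So $x$ is a vertex.

Suppose instead that $s_0\ge\sigma$. Then $1\ge g(s_0)\ge g(\sigma)=1-O(1/d)$. By Lemma 5, $g'\ge1$ on a fixed neighborhood of $2$, so $s_0=2+O(1/d)$. Moreover
$$\sum_{j\ge1}(1-s_j)^2\le2\sum_{j\ge1}g(s_j)=O(1/d),\qquad\sum_{j\ge1}(1-s_j)=s_0-\zeta .$$
By Cauchy–Schwarz, $\zeta=O(1)$ and
$$\frac d\eta\sum_{j\ge1}e(s_j)\ge(2-\zeta)^2-o(1).$$

Next, $s_0\le2|x|^2+2|x_0|^2\le2r_0+2|\zeta|/d$. Within distance $O(1/d)$ of $2$ we have $-(2+o(1))\eta\le e'\le0$. By (3.9), $e(2r_0)\ge-(2+o(1))\eta/d$. Hence
$$\frac d\eta\, e(s_0)\ge-2-4|\zeta|-o(1).$$
Multiplying (3.11) by $d/\eta$ gives
$$0\ge20\zeta^2+(2-\zeta)^2-2-4|\zeta|-o(1)\ge20\zeta^2-8|\zeta|+2-o(1)\ge\tfrac65-o(1).$$
This is a contradiction. ∎

For every $\alpha$, each vertex is a critical point of $V$ with value $1/(d+1)$. Since
$$\sum_{j\ne i}(x_i-x_j)\otimes(x_i-x_j)=\tfrac12\mathrm{Id}+(d+1)\,x_i\otimes x_i,$$
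the Hessian of $V$ at a vertex has eigenvalues
$$2ab\quad\text{(once)},\qquad\frac{2ab}{d+1}\quad(d-1\text{ times}).\tag{3.12}$$
The potential $V$ depends continuously on $\alpha$ in $C^2_{\rm loc}$, and tends to infinity locally uniformly in $\alpha$. So the conclusion of Lemma 7 persists for $\alpha$ slightly below $\alpha_\Delta(\beta)$. There the simplex satisfies the Euler–Lagrange condition but is not a ground state. ∎

## 4. Tight designs and cross-polytopes

### 4.1 Interpolation off the sphere

Fix nodes as in (1.2), with $\tau\ge3$. Consider a sequence of centered ground states, whose exponents and dimensions may vary, together with normalizing constants $\varepsilon>0$. Assume that
$$|k(u)|\le C\varepsilon(u+u^2),\qquad r\to r_*>0,\qquad\|\xi\|_\infty\to0.\tag{4.1}$$

Put $s_i=r(1-t_i)$, and let $h$ be the Hermite interpolant of $g$ at $s_0,\dots,s_\tau$. It has degree at most $\tau$. Define
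$$P(s)=-\frac1\varepsilon\int_0^\infty\frac{k(u)\,du}{(u+s)\prod_{i=0}^\tau(u+s_i)},\qquad T(s)=s\prod_{i:\,|t_i|<1}(s-s_i).$$
The interior nodes are double, so $T\ge0$. By (2.5), the interpolation remainder is
$$\frac{g-h}\varepsilon=\begin{cases}P(s)T(s),&\tau\text{ even},\\ P(s)T(s)(2r-s),&\tau\text{ odd},\end{cases}\tag{4.2}$$
where $PT$ is taken to be $0$ at $s=0$.

For odd $\tau$ the remainder changes sign at $s=2r$, a value that can be exceeded off the sphere. The next lemma controls this.

**Lemma 8.** Suppose $\liminf P(2r)>0$. Then eventually $P(s)\ge c>0$ and $sP(s)\le C$ for all pairs of distinct support points. If $\tau$ is odd, then for all pairs in the support,
$$\frac{g-h}\varepsilon\ge\tfrac12PT\,|x+y|^2-2P(2r)\,T\,\Xi-C\,PT\,\Xi^2.\tag{4.3}$$

*Proof.* We have $\prod_i(u+s_i)\ge cu(u+1)^3$. So (4.1) gives $|P(s)|\le C/s$ and $|P'(s)|\le C/s^2$.

For $s\le2r$, apply (2.6) with $\psi(u)=-(u+2r)/(u+s)$. This gives $P(s)\ge P(2r)$. On the support $s\le2r+4\|\xi\|_\infty$, so the bound on $P'$ gives $P\ge c$ for the remaining values of $s$.

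These bounds imply
$$|P(s)-P(2r)|\le CP(s)\,|2r-s|\le CP(s)\big(|x+y|^2+2|\Xi|\big).$$
By (2.3),
$$PT\,(2r-s)=PT\,|x+y|^2-2P(2r)\,T\,\Xi-2\big(P(s)-P(2r)\big)T\,\Xi .$$
Since $\Xi\to0$ uniformly, (4.3) follows. ∎

### 4.2 Proof of Theorem 3

Let $X$ be a tight $\tau$-design. Put $\varepsilon=2-a$ and $\lambda=(b-1)/\varepsilon=(\beta-2)/(4-\alpha)$. By compactness of $K$, it suffices to treat a sequence of ground states with $\varepsilon\to0$ and $\lambda\to\lambda_*$, where
$$r_0\Lambda_-<2\lambda_*<r_0\Lambda_+.\tag{4.4}$$
Constants may now depend on $d$, $\tau$ and $\lambda_*$.

**Step 1: the support is near a sphere.** At $(a,b)=(2,1)$ we have $g=(s-1)^2$. So $e=O(\varepsilon)$ uniformly on $[0,3]$, and also in $C^1$ away from $0$. By (2.1) and (2.4), $(r-r_0)^2+Q=O(\varepsilon)$. For $x$ in the support,
$$\int(s-1)^2d\mu(y)=(r-1+\xi(x))^2+\frac{2r}d|x|^2+O(\sqrt\varepsilon)=\frac1{d+1}+\xi(x)^2+O(\sqrt\varepsilon).$$
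So (2.1) gives $\|\xi\|_\infty\to0$.

The formula for $k$ shows that (4.1) holds and that $k(u)/\varepsilon\to u(u-2\lambda_*)$. Substitute $u\mapsto r_0u$ and use dominated convergence. The two inequalities in (4.4) then give
$$\lim P(2r)>0,\qquad\lim A_\tau>0,\qquad\text{where } A_j=\frac{(-1)^j}\varepsilon\, g[s_0,\dots,s_j].$$
In particular Lemma 8 applies. Also $u_0\to2\lambda_*>0$. Using (2.6) with $\psi(u)=\prod_{i>j}(u+s_i)$, we get
$$A_j\ge c>0\qquad(3\le j\le\tau).\tag{4.5}$$

**Step 2: positive definiteness.** Let $Z_j(t)$ be the reproducing kernel of the spherical harmonics of degree $j$, with $Z_0=1$. Call a polynomial *positive* if it is a nonnegative combination of the $Z_j$. Products of positive polynomials are positive. We use two known facts.

* The inner products of $X$ in $(-1,1)$ are the zeros of $p_{\lfloor\tau/2\rfloor}$. Here $p_j=Z_0+\dots+Z_j$ for even $\tau$, and $p_j=Z_j+Z_{j-2}+\cdots$ for odd $\tau$. In each case $(p_j)$ is a family of orthogonal polynomials [DGS].
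* Let $(p_j)$ be orthogonal polynomials with positive leading coefficients, and let $y_1<\dots<y_N$ be the zeros of $p_N$. Then $\prod_{i\le l}(t-y_i)$ is a nonnegative combination of the $p_j$ for every $l\le N$ [CK, Theorem 3.1].

For $j\le\tau$, the polynomial $\prod_{i<j}(t-t_i)$ is a product of two such partial products and possibly the factor $t+1$. It is therefore positive.

Write $h=(s-1)^2+\varepsilon H$. Then $H$ interpolates $e/\varepsilon$, so its coefficients are bounded. Newton's formula gives
$$H(r(1-t))=(\text{a quadratic in }t)+\sum_{j=3}^\tau A_j\,r^j\prod_{i<j}(t-t_i).$$
By (4.5), we conclude that $H(r(1-t))=\sum_{j=0}^\tau H_jZ_j(t)$, where the $H_j$ are bounded and $H_j\ge c$ for $3\le j\le\tau$.

**Step 3: radial errors.** Let $t=x\cdot y/(|x||y|)$ and $\hat s=r(1-t)$. Put
$$M_j^2=\iint Z_j(t)\ge0,\qquad M^2=\sum_{j=1}^\tau M_j^2 .$$
Since $x/|x|=\sqrt{2/r}\,x+O(|\xi(x)|)$ and $\mu$ is centered, $M_1^2+M_2^2\le CQ$.

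Let $f$ be a polynomial of degree at most $\tau$ with bounded coefficients. By the addition formula, $\int f(\hat s)\,d\mu(y)$ is a constant plus $O(M)$, uniformly in $x$. As $\bar\xi=0$, this gives
$$\iint f(\hat s)\,\Xi=O(M\sqrt Q).\tag{4.6}$$

From $s=(|x|-|y|)^2+2|x||y|(1-t)$ we obtain
$$s=\hat s+\hat s\,\Xi/r+O\big(\xi(x)^2+\xi(y)^2\big).$$
Use Taylor's formula, and (4.6) with $f(s)=sH'(s)$:
$$\iint H(s)=H_0+\sum_{j\ge1}H_jM_j^2+O(M\sqrt Q+Q)\ge H_0+cM^2-CQ.$$
For odd $\tau$, the polynomial $T$ has degree $\tau$. So (4.6) also gives $\iint T(s)\,\Xi=O(M\sqrt Q+Q)$.

**Step 4: conclusion.** Let $\nu$ be any tight $\tau$-design, dilated to radius $\sqrt{r/2}$. Then $g=h$ at all squared distances of $\nu$, so
$$I(\nu)=(r-1)^2+r^2/d+\varepsilon H_0 .$$
Put $R=PT$ for even $\tau$, and $R=\frac12PT|x+y|^2$ for odd $\tau$. By (2.3), (4.2), Lemma 8 and Step 3,
$$0\ge I(\mu)-I(\nu)\ge(1-C\varepsilon)Q+c\varepsilon M^2+\varepsilon\iint R .$$
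Hence $Q=M=0$, and $R=0$ almost everywhere. So $\mu$ lies on a sphere, it has the spherical averages up to degree $\tau$, and the normalized inner products of its support points lie among the $t_i$.

Let $f(t)=\prod_{i<\tau}(t-t_i)$, and let $x$ be a support point. Then $f(1)\mu(\{x\})=\int f(t)\,d\mu(y)$ is the spherical average of $f$. The same computation for $X$ shows that this average is $f(1)/|X|$. So $\mu$ is uniform on a $\tau$-design with $|X|$ points, which is therefore tight.

Conversely, $I(\nu)=I(\mu)$ for every $\nu$ as above. So all tight $\tau$-designs of this radius are ground states. ∎

### 4.3 Proof of Theorem 2

Fix $(\alpha,\beta)$ and let $d\to\infty$. Since $g\ge c(s-1)^2$ on $[0,3]$, the bounds (3.1) hold with constants depending on $(\alpha,\beta)$. Apply Section 4.1 with $\varepsilon=1$ and the nodes $-1,0,0,1$. Then
$$T=sz^2=rz^2-z^3,\qquad h=(\text{affine in }z)+Az^2+Bz^3 .$$
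As $r\to1$,
$$A\to\frac{1+g(2)}2>0,\qquad B\to\frac{1-g(2)}2 .$$
Differentiating (4.2) at $s=2r$ gives
$$4P(2r)\to5g(2)-2g'(2)-1=\frac{ab}{a-b}\big(\chi(\alpha)-\chi(\beta)\big).$$
So the two hypotheses say that the limits of $B$ and $P(2r)$ are positive. Lemma 8 applies, and it gives $PT\le Cz^2$.

Now put $t=2x\cdot y=z+\Xi$ and $M^2=\iint t^3\ge0$. By (3.1), $\int(|t|+|\Xi|)\,d\mu(y)\to0$ uniformly on the support. Hence $\iint(|t|+|\Xi|)\Xi^2=o(1)Q$. Up to errors $o(1)Q$, we therefore have
$$\iint z^3=M^2-3\iint t^2\Xi,\qquad\iint T\,\Xi=r\iint t^2\Xi-\iint t^3\Xi,\qquad\iint PT\,\Xi^2=0.$$

The kernels $L_2=t^2-\frac4d|x|^2|y|^2$ and $L_3=t^3$ are positive semidefinite. Indeed, $L_2$ is four times the inner product of the traceless parts of $x\otimes x$ and $y\otimes y$. By the Schur test, their operator norms on $L^2(\mu)$ tend to zero. Also $\iint L_2\le Q$ and $\iint L_3=M^2$.

We use the Cauchy–Schwarz inequality $\langle\xi,L1\rangle^2\le\langle\xi,L\xi\rangle\langle1,L1\rangle$, together with $\iint|x|^2|y|^2\Xi=r\|\xi\|^2$. This gives
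$$\iint t^2\Xi=o(1)Q,\qquad\iint t^3\Xi=o(1)M\sqrt Q .$$

For $\mathsf C_r$ we have $\iint z^3=0$, and $g=h$ at its squared distances. So (2.3) and (4.3) yield
$$0\ge I(\mu)-I(\mathsf C_r)\ge(A-o(1))Q+(B-o(1))M^2+\tfrac12\iint PT\,|x+y|^2 .$$
For large $d$ it follows that $Q=0$, and that any two support points are equal, antipodal or orthogonal. By isotropy each of $d$ axes carries mass $1/d$. By centering, this mass is split equally between the two ends. Thus $\mu=\mathsf C_r$. ∎

## 5. Non-uniqueness with diffusion

We prove Theorem 4, enlarging $d_0$ if necessary. Put $\alpha_0=\alpha_\Delta(\beta)$.

We use three facts from [LS, Corollary 2.2 and Lemma 3.1], valid for all $\alpha>\beta\ge2$.

* Minimizers of $\mathcal E_\kappa$ exist.
* For $\kappa\le1$, centered minimizers lie in a fixed ball. The proof in [LS] gives a radius that is locally uniform in $\alpha$.
* A minimizer $\rho$ is supported in $\{W*\rho\le2\mathcal W(\rho)+\kappa m\,\mathcal U(\rho)\}$.

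On measures in a fixed ball, $\mathcal W$ is jointly continuous in $\alpha$ and the measure, and $\mathcal U$ is lower semicontinuous. Hence, if $(\alpha_j,\kappa_j)\to(\alpha,\kappa)$, every weak limit of centered minimizers is a minimizer for $(\alpha,\kappa)$. For $\kappa=0$ this follows by comparison with a mollified ground state, which also shows that $\kappa_j\,\mathcal U(\rho_j)\to0$. We call this property *closedness*.

**Step 1: the wells of the cross-polytope are softer.** At $\alpha=\alpha_0$, let $\mathsf C_r$ be the optimal cross-polytope. Stationarity in $r$ gives $(d-1)g'(r)+g'(2r)=0$. We also have
$$\nabla^2\big(g(|x|^2)\big)=2g'(|x|^2)\,\mathrm{Id}+4g''(|x|^2)\,x\otimes x.$$
So at a vertex, the Hessian of $\int g(s)\,d\mathsf C_r(y)$ has eigenvalues
$$\frac{2(d-1)rg''(r)+4rg''(2r)-g'(2r)}d\quad\text{(once)},\qquad\frac{2rg''(r)-g'(2r)}d\quad(d-1\text{ times}).$$

As $d\to\infty$, uniformly along the threshold curve, $r=1+o(1)$ by (3.1). By Lemma 5, $g''(r)=ab+o(1)$, $g'(2r)\ge1$ and $g''(2r)=O(1)$. So for large $d$ the eigenvalues are at most $3ab$ and $2ab/(d+1)$, respectively.

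Compare this with (3.12). Let $H_S$ be the Hessian of $W*\mathsf S_{r_0}$ at a vertex. At each vertex, the Hessian of $W*\mathsf C_r$ is bounded above by a positive definite matrix $H_C$ with $\det H_C=\frac32\det H_S$. In particular
$$\gamma_C:=\frac{\sqrt{\det H_C}}{2d}<\gamma_S:=\frac{\sqrt{\det H_S}}{d+1}.\tag{5.1}$$

**Step 2: diffusion selects the cross-polytope at $\alpha_0$.** Let $\mu$ be uniform on $N$ points $x_i$, and put $H_i=\nabla^2(W*\mu)(x_i)$. Consider probability measures $\rho=\sum_i\rho_i$, where $\rho_i$ has mass $M_i\to1/N$, barycenter $y_i$, and support shrinking to $x_i$. Since $W\in C^2$, Taylor's formula gives
$$\mathcal W(\rho)=\mathcal W\Big(\sum_iM_i\delta_{y_i}\Big)+\frac12\sum_i\int(x-y_i)\cdot\big(H_i+o(1)\big)(x-y_i)\,d\rho_i.\tag{5.2}$$

Put $\vartheta=2/(d(m-1)+2)$. For positive definite $H$, a linear change of variables gives
$$\min_{f\ge0,\ \int f=M}\Big\{\frac12\int x\cdot Hx\,f(x)\,dx+\kappa\,\mathcal U(f)\Big\}=c_*M\Big(\kappa\big(M\sqrt{\det H}\big)^{m-1}\Big)^\vartheta,\tag{5.3}$$
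where $c_*=c_*(d,m)>0$. The minimum is attained by an even, compactly supported Barenblatt profile, whose support shrinks to the origin as $\kappa\to0$.

Place the profiles for $H_C$ and $M=1/(2d)$ at the vertices of $\mathsf C_r$. By (5.2),
$$\min\mathcal E_\kappa\le\min\mathcal W+(c_*+o(1))\big(\kappa\gamma_C^{m-1}\big)^\vartheta .$$

Suppose that minimizers $\rho_\kappa$ converge to a unit simplex along some sequence $\kappa\to0$. Their potentials converge locally uniformly, and $2\mathcal W(\rho_\kappa)+\kappa m\,\mathcal U(\rho_\kappa)\to2\min\mathcal W$. By Lemma 7, their supports shrink to the vertices. The first term in (5.2) is at least $\min\mathcal W$, so (5.3) gives
$$\min\mathcal E_\kappa\ge\min\mathcal W+(c_*-o(1))\big(\kappa\gamma_S^{m-1}\big)^\vartheta .$$
This contradicts (5.1). By Theorem 1, every limit of centered minimizers at $\alpha_0$, as $\kappa\to0$, is an optimal cross-polytope.

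**Step 3: coexistence.** At $\alpha_0$ the centered ground states form two disjoint compact $O(d)$-orbits. Choose weak open neighborhoods $\mathcal N_S$ of the simplex orbit and $\mathcal N_C$ of the cross-polytope orbit, with disjoint closures.

By closedness and Step 2, there is $\kappa_0>0$ such that the following holds for all $\alpha$ near $\alpha_0$. For $0<\kappa\le\kappa_0$, all centered minimizers lie in $\mathcal N_S\cup\mathcal N_C$. For $\kappa=\kappa_0$, they all lie in $\mathcal N_C$.

Fix such an $\alpha>\alpha_0$. The unit simplex is its only ground state, so for small $\kappa$ all centered minimizers lie in $\mathcal N_S$.

Consider the set of $\kappa\in(0,\kappa_0]$ that have a centered minimizer in $\overline{\mathcal N_S}$, and the corresponding set for $\overline{\mathcal N_C}$. Both are nonempty and relatively closed, and together they cover $(0,\kappa_0]$. By connectedness they intersect.

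We may take $\mathcal N_S$ and $\mathcal N_C$ to be $O(d)$-invariant. At a common value of $\kappa$, the two centered minimizers are then not related by a rigid motion. ∎
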